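\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Secure Degrees of Freedom of One-hop Networks\\ without Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie and Ulukus proved that the Gaussian wiretap channel with $M$ helpers has $\frac{M}{M+1}$ secure degrees of freedom (d.o.f.), and found the corresponding values for broadcast, interference and multiple access channels. We give a short, elementary proof of all of these results. For achievability, we keep the constellation fixed and superimpose more copies of it as the power grows, using random weights. One finite union bound then replaces the Khintchine-Groshev theorem. All of the converses come from one chain-rule computation, which needs no perturbed inputs or auxiliary noise. Beyond basic information inequalities, we use only Shannon's random coding theorem. The proof applies to all channel gains that satisfy an explicit rational independence condition, and the codes are strongly secret.
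\end{abstract}

\section{Introduction}

The wiretap channel of Wyner \cite{wyner} and Csisz\'ar and K\"orner \cite{ck} is the basic model of communication in the presence of an eavesdropper. In the Gaussian case, its secrecy capacity stays bounded as the power $P$ grows \cite{lh}. Other transmitters can improve matters by jamming the eavesdropper \cite{ty}, and He and Yener showed that structured jamming makes the secrecy rate grow like $\log P$ \cite{hy}. For one helper, \cite{he} obtained $\frac12$ secure d.o.f.\ for irrational algebraic gains, and an upper bound of $\frac23$.

Xie and Ulukus \cite{xu} settled the problem: with $M$ helpers and almost any gains, the secure d.o.f.\ is $\frac{M}{M+1}$. They also treated several networks with more than one message. We reprove the helper theorem in Sections~\ref{sec:conv}--\ref{sec:helpers}, after which each of their other theorems takes a few lines.

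\begin{center}
\begin{tabular}{lccc}
Network & Sum secure d.o.f. & In \cite{xu} & Here\\ \hline
Wiretap, $M\ge1$ helpers & $\frac{M}{M+1}$ & Thms.~1, 2 & Thm.~\ref{t:wt}\\[2pt]
Broadcast, $M\ge1$ helpers & $1$ & Thm.~3 & Thm.~\ref{t:bc}\\[2pt]
Interference, no helpers & $\frac23$ & Thm.~4 & Thm.~\ref{t:ic}\\[2pt]
Interference, $M\ge1$ helpers & $1$ & Thm.~5 & Thm.~\ref{t:ich}\\[2pt]
$K$-user multiple access wiretap & $\frac{K(K-1)}{K(K-1)+1}$ & Thm.~6 & Thm.~\ref{t:mac}
\end{tabular}
\end{center}

The achievability proofs in \cite{xu}, and the later ones in \cite{xu-survey,xu-region,mxu} for fixed gains, use real interference alignment \cite{motahari}. The integer constellations grow with $P$, so one must know how fast the distance between received points can shrink. This is supplied by the Khintchine-Groshev theorem. Its classical convergence case suffices for the helper network. For the multiple access channel the received coefficients are algebraically dependent, and one needs the much deeper theory of approximation on manifolds \cite{km}. Fritschek and Wunder \cite{fw} avoid number theory for two transmitters, but in a different regime, where the link strengths grow as different powers of the signal-to-noise ratio.

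We never estimate this distance. We fix the constellation, so that the distance is some constant $\delta>0$, and superimpose $m$ copies with independent random weights. A union bound shows that the smallness of $\delta$ is paid for only once, however large $m$ is. It therefore has no effect on the d.o.f. The closest earlier idea is due to Stotz and B\"olcskei \cite{sb}, who build on Wu, Shamai and Verd\'u \cite{wsv}. For interference channels without secrecy, they superimpose copies of a fixed constellation with weights $1,r,r^2,\ldots$ and obtain rational independence conditions of the same kind as ours. Their analysis rests on Hochman's theorem on self-similar measures \cite{hochman}. Independent weights make that theorem unnecessary here. The probability estimate that remains is the familiar one behind random projections and universal hashing.

The converse in \cite{xu} combines a ``secrecy penalty'' lemma with a ``role of a helper'' lemma. Both concern differential entropies of inputs perturbed by artificial noise, and the first requires reconstructing the outputs from these inputs. We keep their accounting, in which one input is charged to the eavesdropper and the others to the legitimate receiver. Done with mutual information on the original channel, it becomes a single three-line computation.

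The patterns that align messages with jamming signals are those of \cite{xu}, apart from one free parameter in Section~\ref{sec:ic}. The binning is Wyner's, and the leakage estimate is a standard resolvability calculation \cite{hayashi,hk}. We write it out because it is short and takes the place of the separate wiretap, broadcast, interference and multiple access coding theorems quoted in \cite{xu}.

\section{System Model and Definitions}

\subsection{Channel and Messages}

Every network considered has $K$ transmitters and two receivers, with outputs $\sum_i h_iX_i+N_1$ and $\sum_i g_iX_i+N_2$. The noises are independent standard Gaussians, i.i.d.\ in time. The gains are fixed, nonzero and known to all, and each input has average power at most $P$. Renaming $h_iX_i$ as $X_i$ gives
\begin{equation}
Y_1=\sum_{i=1}^K X_i+N_1,\qquad Y_2=\sum_{i=1}^K\alpha_iX_i+N_2,\qquad \alpha_i=\frac{g_i}{h_i}.
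\end{equation}
This changes the power limits by constant factors, which do not affect the d.o.f., so we keep them equal to $P$.

Messages are independent and uniform. Each transmitter may use private randomness, and the input sequences of different transmitters are independent. A \emph{helper} is a transmitter without a message. The four models are as follows.
\begin{itemize}
\item \emph{Wiretap channel} ($K=M+1$): transmitter 1 has a message for receiver 1.
\item \emph{Broadcast channel} ($K=M+1$): transmitter 1 has a message $W_r$ for receiver $r=1,2$.
\item \emph{Interference channel} ($K=M+2$): transmitter $r$ has a message $W_r$ for receiver $r=1,2$.
\item \emph{Multiple access wiretap channel}: each transmitter $i$ has a message $W_i$ for receiver 1.
\end{itemize}

Boldface denotes sequences of length $n$. We write $\bX$ for the tuple of all inputs, and $\bX_{-i}$ for all inputs except the $i$th. Logarithms are to base 2. Let $W^{(r)}$ be the tuple of messages for receiver $r$. A rate tuple is \emph{achievable} if there are codes of these rates such that, as $n\to\infty$, the error probabilities vanish and
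\begin{equation}\label{e:sec}
I(W^{(1)};\bY_2)+I(W^{(2)};\bY_1)=o(n).
\end{equation}
If $C_s(P)$ is the supremum of achievable sum rates, the (sum) secure d.o.f.\ is
\begin{equation}
D_s=\lim_{P\to\infty}\frac{C_s(P)}{\frac12\log P}.
\end{equation}

\subsection{Generic Gains}\label{sec:generic}

Real numbers are \emph{rationally independent} if they are linearly independent over $\mathbb{Q}$. The hypothesis of each theorem below is that certain distinct monomials in the $\alpha_i^{\pm1}$ are rationally independent.

In \cite{xu}, the gains are independent with continuous distributions. The $\alpha_i$ are then independent and have no atoms. By Fubini's theorem, a given nonzero polynomial vanishes at $(\alpha_1,\ldots,\alpha_K)$ with probability zero, and there are only countably many polynomials over $\mathbb{Q}$. So all of our hypotheses hold with probability one, and our theorems imply those of \cite{xu}.

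\section{General Converse Result}\label{sec:conv}

Once all inputs but one are known, either output reveals about as much of the remaining input as both outputs do. The following lemma adds up this observation over the transmitters. Put
\[
C=\tfrac12\log(1+KP),\qquad c=\sum_{i=1}^K\tfrac12\log(1+\alpha_i^2+\alpha_i^{-2}).
\]
The Gaussian maximum entropy bound gives $I(\bX;\bY_1)\le nC$.

\begin{lemma}\label{l:conv}
For every code and every $k\in\{1,\ldots,K\}$,
\begin{equation}\label{e:main}
I(\bX;\bY_1|\bY_2)+I(\bX_{-k};\bY_2)+\sum_{i\ne k}I(\bX_{-i};\bY_1)\le (K-1)nC+nc.
\end{equation}
\end{lemma}

\begin{proof}
The difference $\bY_2-\alpha_i\bY_1$ equals $\bN_2-\alpha_i\bN_1$ plus a function of $\bX_{-i}$. Hence
\begin{equation}\label{e:noise}
I(\bX_i;\bY_2|\bY_1,\bX_{-i})\le h(\bN_2-\alpha_i\bN_1)-h(\bN_2)=\tfrac n2\log(1+\alpha_i^2).
\end{equation}
The same holds with the outputs exchanged and $1/\alpha_i$ in place of $\alpha_i$. Therefore
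\begin{align*}
I(\bX;\bY_1,\bY_2)
&\le\sum_i I(\bX_i;\bY_1,\bY_2|\bX_{-i})\\
&\le I(\bX_k;\bY_2|\bX_{-k})+\sum_{i\ne k}I(\bX_i;\bY_1|\bX_{-i})+nc\\
&=I(\bX;\bY_2)-I(\bX_{-k};\bY_2)+\sum_{i\ne k}\big[I(\bX;\bY_1)-I(\bX_{-i};\bY_1)\big]+nc,
\end{align*}
where the first line uses the chain rule and the independence of the inputs. Subtract $I(\bX;\bY_2)$ from both sides and use $I(\bX;\bY_1)\le nC$.
\end{proof}

Fano's inequality turns the terms of \eqref{e:main} into rates. If $W^{(1)}$ has total rate $R$, then by data processing and \eqref{e:sec},
\begin{equation}\label{e:f1}
I(\bX;\bY_1|\bY_2)\ge I(W^{(1)};\bY_1|\bY_2)\ge I(W^{(1)};\bY_1)-I(W^{(1)};\bY_2)\ge nR-o(n).
\end{equation}
Next let $W'$, of total rate $R'$, consist of the messages for receiver $r$ that do not come from transmitter $i$. Then $W'\to\bX_{-i}\to\bY_r$ is a Markov chain, so reliability alone gives
\begin{equation}\label{e:f2}
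I(\bX_{-i};\bY_r)\ge nR'-o(n).
\end{equation}

\section{General Achievability Results}

\subsection{Random Weights}

The next lemma is our entire substitute for Diophantine approximation. Note that $\delta$ is not raised to the power $m$.

\begin{lemma}\label{l:w}
Let $D\subset\mathbb{R}$ be a finite set containing $0$, whose other elements have absolute value at least $\delta>0$. For $m\ge1$, put $\Lambda=2m|D|^m/\delta$. There is a vector $\lambda\in[0,\Lambda]^m$ such that $|\lambda\cdot d|\ge m$ for every nonzero $d\in D^m$.
\end{lemma}

\begin{proof}
Choose $\lambda$ uniformly. If $d_t\ne0$ and all weights except $\lambda_t$ are fixed, then $|\lambda\cdot d|<m$ confines $\lambda_t$ to an interval of length at most $2m/\delta$. This event has probability at most $|D|^{-m}$, and there are only $|D|^m-1$ nonzero vectors $d$.
\end{proof}

\subsection{From Alignment to Secure Codes}

Give each transmitter finitely many \emph{symbols} of its own. Each is either a \emph{jamming symbol}, or a \emph{message symbol} assigned to one of that transmitter's messages. Let $x_i$ be a real linear combination of the symbols of transmitter $i$, and put $y_1=\sum_i x_i$ and $y_2=\sum_i\alpha_ix_i$. We call this a \emph{pattern of order $L$} if it has two properties.
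\begin{itemize}
\item \emph{Separation.} If receiver $r$ has a message to decode, then $y_r=\omega_1S_1+\cdots+\omega_LS_L$, where the $\omega_l$ are rationally independent and each $S_l$ is a sum of distinct symbols. Every message symbol for receiver $r$ is, by itself, one of the $S_l$.
\item \emph{Masking.} At its unintended receiver, every message symbol has the same coefficient as some jamming symbol.
\end{itemize}

\begin{lemma}\label{l:ach}
If there is a pattern of order $L$ with $J$ message symbols, then
\[
\liminf_{P\to\infty}\frac{C_s(P)}{\frac12\log P}\ge\frac JL.
\]
\end{lemma}

\begin{proof}
Let $s$ be the total number of symbols. Fix an integer $q\ge4$ and put $Q=2^q$. Let $D$ consist of the numbers $\sum_l\omega_lk_l$ with integers $|k_l|<sQ$, taken over the one or two decoding receivers. Then
\begin{equation}\label{e:D}
|D|\le2(2sQ)^L.
\end{equation}
The set $D$ does not depend on $P$, and neither does its smallest nonzero absolute value $\delta$.

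\emph{Modulation.} Let every symbol take values in $A=\{1,\ldots,Q\}^m$, so that $x_i$ and $y_r$ become vectors in $\mathbb{R}^m$. With $\lambda$ from Lemma~\ref{l:w}, transmitter $i$ sends the number $X_i=\lambda\cdot x_i$ in one channel use. Then $|X_i|\le bm^2|D|^m$, where $b$ does not depend on $m$. Take the largest $m$ for which this bound is at most $\sqrt P$. As $P\to\infty$,
\begin{equation}\label{e:m}
m=(1+o(1))\,\frac{\frac12\log P}{\log|D|}.
\end{equation}

A decoding receiver sees $\lambda\cdot y_r+N_r$. Distinct values of $y_r$ differ by a nonzero element of $D^m$, so the corresponding points $\lambda\cdot y_r$ are at least $m$ apart. Choosing the nearest point recovers $y_r$ unless $|N_r|\ge m/2$, which has probability at most $4/m^2$. By separation, applied in each coordinate, $y_r$ determines every message symbol $V$ for this receiver. When the symbols are independent and uniform, Fano's inequality shows that the resulting estimate $\hat V$ satisfies
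\begin{equation}\label{e:I}
I(V;\hat V)\ge mq-1-4q/m>m(q-1)
\end{equation}
for all large $P$. Fix such a $P$.

\emph{Coding.} For each message symbol $V$, draw a codebook of $2^{nm(q-3)}$ bins with $B=4^{nm}$ words in each. All words of all codebooks are independent and uniform on $A^n$. The symbol carries its own uniform sub-message $W$, of rate $m(q-3)$, by sending a uniformly chosen word $\bV$ of bin $W$. Each jamming symbol sends an independent uniform sequence in $A^n$.

Averaged over the other codebooks, the other symbols are i.i.d.\ uniform, so $V\to\hat V$ is a discrete memoryless channel. Shannon's theorem \cite[Section 7.7]{ct} says that an i.i.d.\ codebook whose rate is below the mutual information has expected error probability tending to zero. Our codebook has rate $m(q-1)$, so this applies by \eqref{e:I}.

\emph{Secrecy.} Let $U$ be a jamming symbol that masks $V$, and put $\bT=\bV+\bU$. For fixed codebooks, the unintended output and all other sub-messages are functions of $\bT$ and of variables independent of $(W,\bT)$. Together, they reveal at most $I(W;\bT)$ about $W$. By the chain rule, the left side of \eqref{e:sec} is at most the sum of $I(W;\bT)$ over the $J$ message symbols.

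We average this quantity over the codebook $\mathcal{C}$ of $V$. Let $p$ be the unconditional law of $\bT$, which is the law of a sum of two independent uniform elements of $A^n$. Given $W$ and $\mathcal{C}$, the law of $\bT$ is
\[
p_W(\mathbf t)=\frac1B\sum_{\mathbf v\text{ in bin }W}\Pr[\bU=\mathbf t-\mathbf v].
\]
At $\mathbf t=\bT$, the transmitted word contributes $Q^{-nm}/B$. Every other word of the bin is uniform and independent of $\bT$, so its expected contribution given $\bT$ is $p(\bT)/B$. By Jensen's inequality,
\begin{equation}
I(W;\bT|\mathcal{C})\le\E\log\frac{p_W(\bT)}{p(\bT)}
\le\log\left(1+\frac{Q^{-nm}}{B}\,\E\frac1{p(\bT)}\right)\le\log(1+2^{-nm}).
\end{equation}
The last step holds because $\E[1/p(\bT)]$ is the number of values of $\bT$, which is at most $(2Q)^{nm}$.

Thus the expected sum of all error probabilities and leakages tends to zero as $n\to\infty$, and some choice of codebooks does at least as well. The sum rate $Jm(q-3)$ is achievable. By \eqref{e:D} and \eqref{e:m},
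\[
\liminf_{P\to\infty}\frac{C_s(P)}{\frac12\log P}\ge\frac{J(q-3)}{1+L(q+\log 2s)}.
\]
Letting $q\to\infty$ completes the proof.
\end{proof}

\section{Wiretap Channel with $M$ Helpers}\label{sec:helpers}

We now prove the main theorem. For one helper, its hypothesis says only that $h_1g_2/(g_1h_2)$ is irrational.

\begin{theorem}\label{t:wt}
If $\alpha_1,\ldots,\alpha_{M+1}$ are rationally independent, the wiretap channel with $M\ge1$ helpers has $D_s=\frac M{M+1}$.
\end{theorem}

\subsection{Converse}
Take $k=1$ in Lemma~\ref{l:conv} and drop the second term. By \eqref{e:f1} and \eqref{e:f2}, each of the remaining $M+1$ terms is at least $nR-o(n)$. Hence $(M+1)R\le MC+c$, where $C=\frac12\log P+O(1)$.

\subsection{Achievable Scheme}
From here on, the letter $V$ denotes message symbols and $U$ denotes jamming symbols. Take $x_1=\sum_{j\ge2}(\alpha_j/\alpha_1)V_j$, and $x_j=U_j$ for $j\ge2$. Then
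\[
y_1=\sum_{j\ge2}\frac{\alpha_j}{\alpha_1}V_j+\Big(\sum_{j\ge2}U_j\Big),\qquad
y_2=\sum_{j\ge2}\alpha_j(V_j+U_j).
\]
This is a pattern of order $M+1$ with $M$ message symbols, so Lemma~\ref{l:ach} matches the converse.\qed

\section{Broadcast Channel with Confidential Messages and $M$ Helpers}\label{sec:bc}

In this section and the next two, $V_r$ carries the message $W_r$, of rate $R_r$, and $\theta=\alpha_2/\alpha_1$.

\begin{theorem}\label{t:bc}
If $\theta$ is irrational, the broadcast channel with $M\ge1$ helpers has $D_s=1$.
\end{theorem}

\subsection{Converse}
Drop the secrecy constraint and delete the helpers. The messages remain decodable, since each receiver can simulate the helpers' signals. In the resulting channel, Fano's inequality and \eqref{e:noise} give
\[
n(R_1+R_2)-o(n)\le I(\bX_1;\bY_1)+I(\bX_1;\bY_2|\bY_1)\le nC+nc.
\]

\subsection{Achievable Scheme}
Take $x_1=\theta V_1+V_2$ and $x_2=U$, with any other helpers silent. Then
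\[
y_1=\theta V_1+(V_2+U),\qquad y_2=\alpha_1V_2+\alpha_2(V_1+U).
\]
Lemma~\ref{l:ach} applies with $J=L=2$.\qed

\section{Interference Channel with Confidential Messages and No Helpers}\label{sec:ic}

Here all three parts of \eqref{e:main} contribute to the converse.

\begin{theorem}\label{t:ic}
If $\theta$ is irrational, the two-user interference channel without helpers has $D_s=\frac23$.
\end{theorem}

\subsection{Converse}
Lemma~\ref{l:conv} with $K=2$ and $k=1$, together with \eqref{e:f1} and \eqref{e:f2}, gives $R_1+R_2+R_1\le C+c$. Exchanging the two users in the original model gives $R_1+2R_2\le\frac12\log P+O(1)$. Adding the two bounds, $3(R_1+R_2)\le\log P+O(1)$.

\subsection{Achievable Scheme}
Choose a real number $\tau$ outside the countable field $\mathbb{Q}(\theta)$. Then $1,\theta,\tau,\theta\tau$ are rationally independent. Take $x_1=\theta V_1+\tau U_1$ and $x_2=\tau V_2+U_2$. Then
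\[
y_1=\theta V_1+\tau(V_2+U_1)+U_2,\qquad
y_2=\alpha_1\big[\theta\tau V_2+\theta(V_1+U_2)+\tau U_1\big].
\]
Lemma~\ref{l:ach} applies with $J=2$ and $L=3$.\qed

\section{Interference Channel with Confidential Messages and $M$ Helpers}

With a helper present, one jamming symbol can mask both messages.

\begin{theorem}\label{t:ich}
If $\alpha_3/\alpha_1$ and $\alpha_3/\alpha_2$ are irrational, the two-user interference channel with $M\ge1$ helpers has $D_s=1$.
\end{theorem}

\subsection{Converse}
Delete the helpers as in Section~\ref{sec:bc}. Apply Lemma~\ref{l:conv}, which does not assume secrecy, with $K=2$ and $k=1$. Dropping its first term and using \eqref{e:f2} gives $R_1+R_2\le C+c$.

\subsection{Achievable Scheme}
Take $x_1=(\alpha_3/\alpha_1)V_1$, $x_2=V_2$ and $x_3=U$, with any other helpers silent. Then
\[
y_1=\frac{\alpha_3}{\alpha_1}V_1+(V_2+U),\qquad y_2=\alpha_2V_2+\alpha_3(V_1+U).
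\]
Lemma~\ref{l:ach} applies with $J=L=2$.\qed

\section{$K$-User Multiple Access Wiretap Channel}

The ratios $\alpha_j/\alpha_i$ satisfy many algebraic relations. These cause no difficulty, because Lemma~\ref{l:ach} asks only for linear independence.

\begin{theorem}\label{t:mac}
Let $K\ge2$. If $1$ and the $K(K-1)$ ratios $\alpha_j/\alpha_i$, $i\ne j$, are rationally independent, the multiple access wiretap channel has $D_s=\frac{K(K-1)}{K(K-1)+1}$.
\end{theorem}

\subsection{Converse}
Let $R=\sum_iR_i$ and choose $k$ with $R_k\ge R/K$. By Lemma~\ref{l:conv}, \eqref{e:f1} and \eqref{e:f2},
\[
(K-1)C+c\ge R+\sum_{i\ne k}(R-R_i)=(K-1)R+R_k\ge\frac{K(K-1)+1}{K}\,R.
\]

\subsection{Achievable Scheme}
Take $x_i=U_i+\sum_{j\ne i}(\alpha_j/\alpha_i)V_{ij}$ for every $i$. Then
\[
y_1=\sum_i\sum_{j\ne i}\frac{\alpha_j}{\alpha_i}V_{ij}+\Big(\sum_iU_i\Big),\qquad
y_2=\sum_j\alpha_j\Big(U_j+\sum_{i\ne j}V_{ij}\Big).
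\]
Lemma~\ref{l:ach} applies with $J=K(K-1)$ and $L=J+1$.\qed

\section{Conclusion}

The six theorems of \cite{xu} follow from one chain-rule inequality, one union bound and random binning. Number theory drops out because the power tends to infinity before the constellation size does. The argument also gives somewhat more than the original statements. The unspecified null set of gains is replaced by explicit conditions, which hold with probability one by Section~\ref{sec:generic}. The codes meet a peak power constraint and their total leakage tends to zero, while the converses assume only average power and leakage $o(n)$. The method does not say how quickly the limit $D_s$ is approached, since that would require an estimate of $\delta$.

\begin{thebibliography}{99}
\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.
\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
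\bibitem{lh} S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{ty} E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{hy} X.~He and A.~Yener, ``Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels,'' arXiv:0907.5388.
\bibitem{he} X.~He, Ph.D. dissertation, Pennsylvania State University, 2010, Theorems 5.3 and 5.4, as cited in \cite{xu}.
\bibitem{xu} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' arXiv:1209.5370.
\bibitem{xu-survey} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of multi-user networks: One-time-pads in the air via alignment,'' arXiv:1507.02266.
\bibitem{xu-region} J.~Xie and S.~Ulukus, ``Secure degrees of freedom regions of multiple access and interference channels: The polytope structure,'' arXiv:1404.7478.
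\bibitem{mxu} P.~Mukherjee, J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks with no eavesdropper CSIT,'' arXiv:1506.06114.
\bibitem{motahari} A.~S. Motahari, S.~Oveis Gharan, M.~A. Maddah-Ali and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' arXiv:0908.2282.
\bibitem{km} D.~Y. Kleinbock and G.~A. Margulis, ``Flows on homogeneous spaces and Diophantine approximation on manifolds,'' \emph{Ann. of Math.}, vol.~148, 1998.
\bibitem{fw} R.~Fritschek and G.~Wunder, ``On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds,'' arXiv:1712.04274.
\bibitem{sb} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866.
\bibitem{wsv} Y.~Wu, S.~Shamai and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
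\bibitem{hochman} M.~Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, vol.~180, 2014.
\bibitem{hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{hk} J.~Hou and G.~Kramer, ``Effective secrecy: Reliability, confusion and stealth,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{ct} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\end{thebibliography}

\end{document}
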